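\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Strong speed-driven plasticity overturns the transition to chaos: subcritical mean-field chaos and runaway dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speed-driven plasticity was recently reported to reshape the chaos of a random recurrent network while leaving the transition at gain $g=1$ untouched. Here, we prove that this conclusion fails when the plasticity strength $\lambda$ is large. We obtain four results, the first three for the stationary mean-field equations and the last for the finite network. First, if $\lambda$ is at most the synaptic time constant $\tau$, there is no activity for $g\le1$. Second, for every $g>1$, chaos ceases to exist beyond an explicit value of $\lambda$. Third, at large $\lambda$ chaotic solutions exist instead for $g_*(\tau)<g<1$, where $g_*=0$ exactly when $\tau<1/2$. Fourth, for every $g>1/\sqrt8$, a network started from small random activity diverges exponentially once $\lambda$ is large, although the rest state is linearly stable up to $g=1$.
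\end{abstract}

\maketitle

\textit{Introduction.}---
A random recurrent network passes from rest to chaos when its gain exceeds $g=1$~\cite{SCS,CS}. For fixed synapses, the chaotic phase is now described down to its full Lyapunov spectrum~\cite{Clark26,Wang26}. Synapses that evolve together with the neurons can change the transition. Hebbian plasticity makes it discontinuous and sustains chaos below $g=1$~\cite{CA,Du}, and discontinuous transitions also arise from gating or from the shape of the activation function~\cite{Gating,Pazo}. Another family of rules ties synaptic change to the rate of change of the activity~\cite{Kosko,Xie}. Wen and Huang~\cite{WH} derived the dynamical mean-field theory (DMFT) and a generalized Schr\"odinger equation for such a speed-driven rule. They concluded that, unlike the Hebbian rule, it leaves the transition unchanged at any strength and time scale. Their evidence is the linear stability of the rest state and the branch of solutions that leaves it at $g=1$. The plasticity rule is quadratic in the activity, so this evidence does not decide what happens at finite amplitude.

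Here, we treat finite amplitudes. An exact sum rule shows that the transition stays in place for negative and moderate positive plasticity. The same rule shows that strong plasticity eliminates stationary chaos at every $g>1$. We then construct chaotic solutions at $g<1$ and compute their autocorrelation and Lyapunov exponent. Finally, without any mean-field assumption, we prove that strong plasticity makes the network diverge at gains as low as $0.354$. Short proofs are given in the text and the others in the appended Supplemental Material (SM).

\textit{Model.}---
The network of Ref.~\cite{WH} has $N$ neurons and obeys
\begin{align}
\dot{\bm x}&=-\bm x+(\bm J_0+\bm J_1)\phi(\bm x),\label{eq:x}\\
\tau\dot{\bm J}_1&=-\bm J_1+\frac{\lambda}{N}\,\dot{\bm x}\,\phi(\bm x)^T,\label{eq:J}
\end{align}
with $\phi=\tanh$, $g>0$ and $\tau>0$ (denoted $\tau_s$ there). The entries of $\bm J_0$ are independent $\mathcal N(0,g^2/N)$ variables. Initially $\bm J_1=\bm 0$, and the $x_i$ are independent $\mathcal N(0,\sigma^2)$ variables, independent of $\bm J_0$. As $N\to\infty$, the rest state is linearly stable for $g<1$ and unstable for $g>1$, whatever the value of $\lambda$~\cite{WH}.

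\textit{Dynamical mean-field theory.}---
The stationary single-site equation of Ref.~\cite{WH} is
\begin{equation}
\dot x+x=\eta+\int_0^\infty K(u)\,\dot x(t-u)\,du ,
\end{equation}
where $K(u)=\frac\lambda\tau e^{-u/\tau}C_\phi(u)$, $C_\phi$ is the autocorrelation of $\phi(x)$, and $\eta$ is Gaussian with autocorrelation $g^2C_\phi$. The process $x$ is centered and Gaussian. We write its autocorrelation as $C_x=\Delta\rho$, with $\Delta>0$ and $\rho(t)=\int e^{i\omega t}\mu(d\omega)$ for a symmetric probability measure $\mu$. The Hermite expansion reads
\begin{equation}
C_\phi=\sum_{n\ \rm odd}b_n\rho^n,\qquad b_n=\frac{\Delta^n\avg{\phi^{(n)}}^2}{n!},
\end{equation}
where brackets denote Gaussian averages. Let $\tilde K$ be the Laplace transform of $K$ and $\ell(z)=1+z[1-\tilde K(z)]$. The closure is then
\begin{equation}
\Delta\,|\ell(i\omega)|^2\mu=g^2\sum_{n\ \rm odd}b_n\,\mu^{*n},\label{eq:closure}
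\end{equation}
with $*$ denoting convolution. Put $q=C_\phi(0)=\sum b_n$ and $\alpha=\avg{\phi'}=1-q$. We will use (SM, Sec.~A)
\begin{equation}
b_1=\alpha^2\Delta\ge\frac{2q}{\pi},\qquad q<\alpha\Delta,\qquad b_3>0.\label{eq:gauss}
\end{equation}

A solution of Eq.~\eqref{eq:closure} is \emph{causal} if $\ell$ has no zero with $\mathrm{Re}\,z>0$. Otherwise the single-site equation has a growing mode. Following Ref.~\cite{WH}, the maximum Lyapunov exponent $\Lambda_{\max}$ is the largest $z$ at which the ground-state energy $E_0(z)$ of
\begin{equation}
H_z=|\ell(z+i\hat p)|^2-g^2C_{\phi'}(t),\qquad \hat p=-i\partial_t,\label{eq:H}
\end{equation}
vanishes. We call a solution \emph{chaotic} if it is causal, $\rho(t)\to0$, and $\Lambda_{\max}>0$.

Every solution obeys a sum rule. Since $|\ell(i\omega)|\sim|\omega|$ at high frequency, Eq.~\eqref{eq:closure} gives $\int\omega^2d\mu<\infty$. Averaging $\mathrm{Re}\,\ell(i\omega)=1-\int_0^\infty K(t)\,\omega\sin\omega t\,dt$ over $\mu$ gives $1+\int_0^\infty K\dot\rho\,dt$. The product $C_\phi\dot\rho$ is a total derivative, so an integration by parts yields
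\begin{gather}
\int\mathrm{Re}\,\ell(i\omega)\,d\mu=1-\frac{\lambda D}{\tau},\\
D=\sum_{n\ \rm odd}\frac{b_n}{n+1}\int_0^\infty\frac{dt}{\tau}e^{-t/\tau}\big[1-\rho^{n+1}\big].\label{eq:D}
\end{gather}
Each $n+1$ is even, so $0\le D\le q/2$. Equation~\eqref{eq:closure} also gives $\int|\ell|^2d\mu=g^2q/\Delta$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Big|1-\frac{\lambda D}{\tau}\Big|\le g\sqrt{q/\Delta}.\label{eq:sum}
\end{equation}

\textit{Negative and moderate plasticity leave the transition in place.}---
The sum rule first gives a range in which the conclusion of Ref.~\cite{WH} holds at all amplitudes.

\begin{theorem}\label{th:weak}
If $\lambda\le\tau$, every solution with $\Delta>0$ has $g>1$ and $q<2\sqrt{g^2-1}$.
\end{theorem}

Indeed, Eqs.~\eqref{eq:sum} and \eqref{eq:gauss} give $1-q/2<g\sqrt{1-q}$. Squaring gives $g^2-1>q^2/[4(1-q)]$, which proves the theorem. In this range there is no stationary activity below $g=1$ and no jump at $g=1$.

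\textit{Strong plasticity removes chaos above $g=1$.}---
For large $\lambda$, Eq.~\eqref{eq:sum} forces the activity to be slow or weak. Slow activity, however, makes the velocity feedback unstable.

\begin{theorem}\label{th:none}
Let $\lambda>0$. Every causal solution whose autocorrelation is neither constant nor periodic satisfies
\begin{gather}
1-\frac1g\le q<\frac{\bar\kappa}{\lambda},\\
\bar\kappa=\frac\pi2\Big[(1+\sqrt\tau)^2+4\tau\big(1+\sqrt{\pi/2}\big)\Big].
\end{gather}
In particular, there is no chaotic solution when $g>1$ and $\lambda\ge\bar\kappa g/(g-1)$.
\end{theorem}

To prove the lower bound, write Eq.~\eqref{eq:closure} as
\begin{equation}
\big(|\ell|^2-g^2\alpha^2\big)\mu=\frac{g^2}{\Delta}\sum_{n\ge3}b_n\mu^{*n}.\label{eq:split}
\end{equation}
Since $b_3>0$, the support $S=-S$ of $\mu$ contains $S+S+S$. It is therefore a coset of a closed subgroup of $\mathbb R$. A discrete symmetric coset would make $\rho$ constant or periodic, so $S=\mathbb R$. The right side of Eq.~\eqref{eq:split} is nonnegative, and hence $|\ell(i\omega)|\ge g\alpha$ for all $\omega$. At $\omega=0$ this reads $g\alpha\le1$, or $q\ge1-1/g$.

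For the upper bound, let $h(\omega)=\tau^2\omega^2/(1+\tau^2\omega^2)$ and $\bar h=\int h\,d\mu$. Keeping only $n=1$ in Eq.~\eqref{eq:D} gives
\begin{equation}
D\ge\frac{b_1}2\iint h(\omega+\nu)\,d\mu\,d\mu\ge\frac{b_1\bar h}{4},
\end{equation}
because $\omega\nu\ge0$ with conditional probability at least $1/2$. Also $g\sqrt{q/\Delta}=g\alpha\sqrt{q/b_1}\le\sqrt{\pi/2}$. Equation~\eqref{eq:sum} thus gives
\begin{equation}
\lambda b_1\bar h\le4\tau\big(1+\sqrt{\pi/2}\big).\label{eq:fast}
\end{equation}
Causality and $\ell(0)=1$ imply $\tilde K(z)<1+1/z$ for real $z>0$. On the other hand,
\begin{equation}
\tilde K(z)\ge\lambda b_1\!\int\!\frac{(1+\tau z)\,\mu(d\nu)}{(1+\tau z)^2+\tau^2\nu^2}\ge\frac{\lambda b_1(1-\bar h)}{1+\tau z}.
\end{equation}
Taking $z=\tau^{-1/2}$ gives $\lambda b_1(1-\bar h)<(1+\sqrt\tau)^2$. Adding Eq.~\eqref{eq:fast} and using $q\le\pi b_1/2$ completes the proof.

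\textit{Strong plasticity creates chaos below $g=1$.}---
At large $\lambda$, Theorem~\ref{th:none} confines chaos to amplitudes $q=O(1/\lambda)$. The kernel $K$ is then still of order one, and it can amplify the very frequency that generates it. Suppose that $\lambda C_\phi(t)\simeq2k\cos\Omega t$ over times of order $\tau$, with $k,\Omega>0$. The filter becomes
\begin{equation}
\ell_0(z)=1+z-\frac{2kz(1+\tau z)}{(1+\tau z)^2+\tau^2\Omega^2}.
\end{equation}
Self-consistency requires $A_0(\omega)=|\ell_0(i\omega)|^2$ to have its minimum at $\Omega$, with value $g^2$. In terms of $c=1/(1+4\tau^2\Omega^2)$, we have $A_0'(\Omega)=2\Omega F$ and $A_0(\Omega)=g_0^2$, where $g_0\ge0$ and
\begin{align}
F&=1-k\big[2+c+c^2+\tau(1+c+2c^2)\big]\nonumber\\
&\quad+\tfrac12k^2(3+2c+3c^2),\label{eq:F}\\
\tau^2g_0^2&=\Big[\tau-\frac{k(1-c)}2\Big]^2+\frac{1-c}{4c}\big[1-k(1+c)\big]^2.\label{eq:g0}
\end{align}
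Let $\mathcal S$ be the part of the curve $F=0$ on which $0<g_0<1$ and all zeros of $\ell_0$ have negative real part. Define
\begin{equation}
g_*(\tau)=\inf_{\mathcal S}g_0 .
\end{equation}

\begin{theorem}\label{th:sub}
For every $\tau>0$ we have $g_*<1$, and $g_*=0$ if and only if $\tau<1/2$. For each $g\in(g_*,1)$ there is a point $(k,\Omega)\in\mathcal S$ with $g_0=g$ such that Eq.~\eqref{eq:closure} has a chaotic solution for all sufficiently large $\lambda$, with
\begin{gather}
C_x(t)=\frac{2k}{\lambda}\Big[\sech\Big(\frac{gk\,t}{\lambda\sqrt B}\Big)\cos\Omega_\lambda t+o(1)\Big],\label{eq:profile}\\
\Lambda_{\max}=\frac{3k^2}{2\chi\lambda^2}\,[1+o(1)].\label{eq:lyap}
\end{gather}
Here $\Omega_\lambda\to\Omega$, $B=A_0''(\Omega)/2>0$ and $\chi=\ell_0'(i\Omega)/\ell_0(i\Omega)>0$. The error in Eq.~\eqref{eq:profile} is uniform in $t$.
\end{theorem}

The proof is in SM, Secs.~B--D. The $\sech$ envelope is familiar from the onset of chaos without plasticity~\cite{SCS,CS}, and narrow-band chaos is known for neurons with a fixed resonant filter~\cite{Musc,Beiran}. In the present state the activity builds the resonance itself. This is why it can exist while the rest state is stable.

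\textit{Strong plasticity drives a runaway.}---
We now return to Eqs.~\eqref{eq:x} and \eqref{eq:J}. At large $\lambda$, plasticity amplifies the initial velocity so quickly that the network moves along the straight line $\bm x(0)+\theta\dot{\bm x}(0)$. A typical coordinate on this line is
\begin{equation}
X_\theta=(1-\theta)\sigma Z+\theta g\sqrt{q_\sigma}\,Z',
\end{equation}
where $Z,Z'$ are independent standard Gaussians and $q_\sigma=\avg{\phi(\sigma Z)^2}$. The speed along the line is close to $(\lambda/\tau)I(\theta)$, with
\begin{equation}
I(\theta)=\int_0^\theta\avg{\phi(X_\theta)\phi(X_{\theta'})}\,d\theta'.
\end{equation}
The motion first brings the network closer to the origin. If $I$ stays positive, the network overshoots and never returns.

\begin{theorem}\label{th:run}
Suppose that $I(\theta)>0$ for all $\theta>0$. Then there is a finite $\lambda_0(g,\sigma,\tau)$ such that, with probability tending to one as $N\to\infty$,
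\begin{equation}
\liminf_{t\to\infty}\frac{\ln\|\bm x(t)\|}{t}\ge\frac{\lambda}{5(1+\tau)}\quad\text{for all }\lambda\ge\lambda_0 .
\end{equation}
For every $g>1/\sqrt8$, the hypothesis holds for all sufficiently small $\sigma>0$.
\end{theorem}

The proof is in SM, Sec.~E. The constant $1/\sqrt8$ comes from the limit
\begin{equation}
\lim_{\sigma\to0}\frac{I(\theta)}{\sigma^2\theta}=1-\frac32\theta+\frac{1+g^2}{2}\theta^2,\label{eq:quad}
\end{equation}
which is positive for all $\theta$ exactly when $g^2>1/8$. Local stability is not contradicted, because $\lambda_0$ depends on $\sigma$.

\textit{Results.}---
Theorems~\ref{th:weak}--\ref{th:sub} show that plasticity moves stationary chaos from one side of $g=1$ to the other. For $\lambda\le\tau$, it can exist only at $g>1$. As $\lambda\to\infty$, it can exist only at $g\le1+O(1/\lambda)$, and it does exist at each $g\in(g_*,1)$.

For the value $\tau=2.5$ used in Ref.~\cite{WH}, we have $\bar\kappa<46$. The chaotic branch studied there at $g=2$ therefore cannot be continued to $\lambda=92$. The point $c=1/2$, $k\approx0.1346$ lies on $\mathcal S$ and has $g_0\approx0.99937$. The shift that this point certifies is tiny for slow synapses, whereas for $\tau<1/2$ the chaotic solutions reach every gain in $(0,1)$. The runaway is a large effect at every $\tau$, since the bound $1/\sqrt8$ does not depend on $\tau$. All of these effects concern strong plasticity, and they do not conflict with simulations at moderate $\lambda$.

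\textit{Concluding remarks.}---
Speed-driven plasticity is invisible to the linear stability of the rest state, yet at large strength it changes both where stationary chaos exists and where the network relaxes to rest. Several questions remain open. We have not shown that $g_*$ and $1/\sqrt8$ are optimal, and Theorems~\ref{th:sub} and \ref{th:run} give no explicit threshold in $\lambda$. Theorems~\ref{th:weak}--\ref{th:sub} concern the stationary DMFT of Ref.~\cite{WH}, whose validity as a long-time limit of the network we do not prove. Moreover, Eq.~\eqref{eq:H} does not test collective perturbations that change $K$. We therefore do not claim that the solutions of Theorem~\ref{th:sub} are attractors, and they may instead be threshold states between rest and runaway. No simulations were used; the quoted numbers evaluate the formulas above.

\onecolumngrid
\section*{Supplemental Material}

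Below, $M$ denotes large constants and $c_1$ small positive constants, both independent of $\lambda$ and $N$.

\subsection*{A. Gaussian inequalities}

Parseval's identity for the derivatives of $\phi$ gives $\sum_n n(n-1)\cdots(n-j+1)\,b_n=\Delta^j\avg{(\phi^{(j)})^2}$. For $j=1$, this gives $q\le\sum nb_n=\Delta\avg{\phi'^2}<\alpha\Delta$. For $j=5$, it gives $\sum_{n\ge5}nb_n=O(\Delta^5)$. Next, $\avg{\phi'''}=\avg{x\phi''}/\Delta<0$, so $b_3>0$, and $b_3/\Delta^3\to2/3$ as $\Delta\to0$.

As functions of $|x|$, $|\phi|$ increases and $\phi/x$ decreases. Apply Chebyshev's association inequality under the Gaussian law and under that law weighted by $|x|$:
\[
\avg{|x|}\avg{|\phi|}\le\avg{x\phi},\qquad \avg{|x|}\,q\le\avg{x\phi}\avg{|\phi|}.
\]
Hence $q\avg{|x|}^2\le\avg{x\phi}^2=b_1\Delta$. Since $\avg{|x|}^2=2\Delta/\pi$, we obtain $b_1\ge2q/\pi$.

\subsection*{B. The limiting filter}

With $y=1/(1+2i\tau\Omega)$, so that $\mathrm{Re}\,y=|y|^2=c$,
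\[
\ell_0(i\Omega)=1+i\Omega[1-k(1+y)],\qquad \ell_0'(i\Omega)=1-k(1+y)+i\tau\Omega k(1+y^2).
\]
Expanding $|\ell_0|^2$ and $A_0'=-2\,\mathrm{Im}(\bar\ell_0\ell_0')$ gives Eqs.~\eqref{eq:F} and \eqref{eq:g0}. On $F=0$ they combine to
\begin{equation}
1-g_0^2=\frac{k(1-c)^2}{4\tau^2c}\Big[c+\tau(2c-1)-\frac k2(3c-1)\Big].\label{eq:gap}
\end{equation}
With $s=\tau z$ and $v=\tau^2\Omega^2$, we have $\tau\ell_0=R(s)/[(1+s)^2+v]$, where
\[
R(s)=s^3+(2+\tau-2k)s^2+(1+v+2\tau-2k)s+\tau(1+v).
\]
By the Routh--Hurwitz criterion, $R$ is stable if and only if its coefficients are positive and $(2+\tau-2k)(1+v+2\tau-2k)>\tau(1+v)$. This holds whenever $k\le1/2$.

\emph{The minimum is global.} On $F=0$, the numerator of $A_0(\omega)-g_0^2$ is a cubic in $\omega^2$ with positive leading coefficient and a double root at $\Omega^2$. If $g_0<1$, it is positive at $\omega=0$, so its third root is negative. Thus $\pm\Omega$ are the only global minima of $A_0$, and $B>0$. If also $g_0>0$, then $\ell_0$ has no imaginary zero. It follows that $\mathcal S$ is a union of components of $\{F=0,\ 0<g_0<1\}$. On $\mathcal S$, the harmonic function $\ln|\ell_0|$ attains its minimum over $\mathrm{Re}\,z\ge0$ at $i\Omega$. Hence $\chi$ is real, and it is positive by Hopf's boundary lemma.

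\emph{Shape of the curve.} Write $F=1-bk+ak^2$. Since $a\ge(1+c)^2$,
\[
\frac{d}{dc}\big(b-2\sqrt a\big)>1+2c-\frac{1+3c}{1+c}\ge0 .
\]
Also $b-2\sqrt a=4\tau>0$ at $c=1$. Thus $F=0$ consists of two graphs $k_-(c)<k_+(c)$, which either extend over $(0,1)$ or join at one simple zero of the discriminant. The curve is analytic, has $\nabla F\ne0$, and contains no loop.

As $c\to1$, $g_0\to1$. As $c\to0$, $g_0\to\infty$ unless $k\to1$, which requires $F(1,0)=1/2-\tau=0$. At $\tau=1/2$ we have $F(1,c)<0$, so $k_+>1$, while $k_-\to2/3$. The branch $k_+$ then violates the Routh--Hurwitz condition and can be discarded. Finally, by Eq.~\eqref{eq:g0}, $g_0$ vanishes only at
\begin{equation}
k=\tau+\tfrac12,\qquad c=\frac{1-2\tau}{1+2\tau},\label{eq:hopf}
\end{equation}
and this point exists only for $\tau<1/2$.

\emph{Consequences.} Because $F(1/2,1)=-2\tau<0$, we have $k_-<1/2$ near $c=1$. There $R$ is stable and the right side of Eq.~\eqref{eq:gap} is positive. So $\mathcal S$ is nonempty and $g_*<1$. For $\tau\ge1/2$, $g_0$ has no zero and tends to $1$ or $\infty$ at the ends of the retained branches, so $g_*>0$.

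For $\tau<1/2$, the point~\eqref{eq:hopf} has $R=(s^2+v)(s+1-\tau)$. The real and imaginary parts of $\tau\ell_0(i\Omega)$ are $\tau-(k-kc)/2$ and $\tau\Omega(1-k-kc)$. Hence $\zeta=\ell_0(i\Omega)/\ell_0'(i\Omega)$ is a local coordinate on the $(k,c)$ plane near this point, and $F=0$ means that $\zeta$ is real. The zero of $\ell_0$ near $i\Omega$ is $i\Omega-\zeta+O(\zeta^2)$. Small $\zeta>0$ therefore belongs to $\mathcal S$, and $g_*=0$.

Each component of $\mathcal S$ is an arc with $g_0\to1$ at one end at least, since $g_0$ has at most one zero and there is no loop. By analyticity, each $g\in(g_*,1)$ is attained at a point $P=(k_P,\Omega_P)\in\mathcal S$ where $g_0-g$ has an isolated zero and changes sign. We fix such $g$ and $P$.

\subsection*{C. Construction of the solution}

\emph{Trial filters.} Near $P$, use coordinates $p_1=F$ and $p_2$, with $g_0-g$ having the sign of $p_2$ on $p_1=0$. Let $\mathcal P$ be the box $|p_j|\le\eta_j$. Let $\mathcal R$ be the set of functions $r$ on $[0,\infty)$ whose size and Lipschitz constant are at most $5k_P(1+\Omega_P)$ and for which $\|r\|_*=\sup_t e^{-t/2\tau}|r(t)|\le\eta_3$. This set is convex and compact in $\|\cdot\|_*$. We choose $\eta_2$, $\eta_1$ and $\eta_3$ small, in this order.

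For $(p,r)\in\mathcal P\times\mathcal R$, build $\ell$ from the kernel $\tau^{-1}e^{-t/\tau}[2k\cos\Omega t+r(t)]$. On $\mathrm{Re}\,z\ge0$, the first three derivatives of $\ell-\ell_0$, and $\ell-\ell_0$ itself, are $O(\eta_3)(1+|z|)$. By Sec.~B, $|\ell|\ge c_1(1+|z|)$ there, so $\ell$ is causal. Moreover, $A(\omega)=|\ell(i\omega)|^2$ has a unique minimum $A_*$ on $\omega\ge0$, at a point $\omega_*$ near $\Omega_P$, and $A-A_*\ge c_1(\omega-\omega_*)^2$ for $\omega\ge0$. In this section $B=A''(\omega_*)/2$. All these quantities are continuous in $(p,r)$.

Put $w_n=g^2b_n/\Delta^3$ and $\mathcal N[\mu]=\sum_{n\ge3}w_n\mu^{*n}$. By Sec.~A, $w_3\to2g^2/3$ and $\sum_{n\ge5}nw_n=O(\Delta^2)$.

\begin{lemma}
For small $\Delta$ there are a number $\gamma>0$ and an even probability density $\mu$, continuous in $(p,r,\Delta)$, such that
\begin{equation}
(A-A_*+\Delta^2\gamma)\,\mu=\Delta^2\mathcal N[\mu].\label{eq:lem}
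\end{equation}
As $\Delta\to0$, uniformly in $(p,r)$ and $t$, we have $\gamma\to g^2/4$, $\int|\omega|\,d\mu-\omega_*\to0$, and $\rho(t)-\sech(\Gamma\Delta t)\cos\omega_*t\to0$, where $\Gamma=g/(2\sqrt B)$.
\end{lemma}

\begin{proof}
We rescale and perturb a soliton, a standard strategy for nonlocal equations (see, e.g., Ref.~\cite{Scheel}). Set
\[
\mu(\omega)=\frac1{2\Delta}\Big[u\Big(\frac{\omega-\omega_*}{\Delta}\Big)+u\Big(\frac{-\omega-\omega_*}{\Delta}\Big)\Big],
\]
with $u$ real and in the convolution algebra $\mathcal X=L^1((1+|\xi|)d\xi)$. It suffices to solve, for $(u,\gamma)$,
\begin{equation}
u(\xi)=2\Delta\,m(\xi)\,\mathcal N[\mu](\omega_*+\Delta\xi),\qquad\int u=1,\qquad
m(\xi)=\frac{\Delta^2\,\mathbf 1_{\omega_*+\Delta\xi>0}}{A(\omega_*+\Delta\xi)-A_*+\Delta^2\gamma}.\label{eq:u}
\end{equation}
Until positivity is proved, we evaluate the terms $n\ge5$ at $\mu/\max(1,\|\mu\|_1)$, so that their series converges.

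For $\gamma$ near $g^2/4$, we have $m\le M/(1+\xi^2)$, and $m\to m_0=(B\xi^2+\gamma)^{-1}$ locally uniformly. Thus $m\to m_0$ as operators from $L^1$ to $\mathcal X$, and so do their derivatives in $\gamma$. With $\check u(\xi)=u(-\xi)$ and $L=\omega_*/\Delta$,
\[
8\Delta\,\mu^{*3}(\omega_*+\Delta\xi)=3(u*u*\check u)(\xi)+u^{*3}(\xi-2L)+3(u*\check u*\check u)(\xi+2L)+\check u^{*3}(\xi+4L).
\]
The shifted terms are small, because $\|m\,f(\cdot-L')\|_{\mathcal X}\le M\|f\|_{\mathcal X}/(1+|L'|)$ for any shift $L'$. The terms $n\ge5$ have size and Lipschitz constant $O(\Delta^2)$. Hence Eq.~\eqref{eq:u} differs from
\[
u=\tfrac12g^2m_0\,(u*u*\check u),\qquad\int u=1
\]
by a map whose size and Lipschitz constant tend to zero, uniformly in $(p,r)$ and for bounded $u$.

For $a(T)=\int e^{i\xi T}u\,d\xi$, the limiting problem is $-Ba''+\gamma a=\frac12g^2|a|^2a$ with $a(0)=1$. It is solved by $\gamma=g^2/4$ and $a=\sech\Gamma T$, that is, $u_0=\sech(\pi\xi/2\Gamma)/2\Gamma>0$. The linearization on $\mathcal X\times\mathbb R$ is the identity plus a compact operator, since convolution with $u_0*u_0$ smooths and $m_0$ controls the tails.

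We check that its kernel is trivial, using the known soliton nondegeneracy~\cite{Weinstein}. As $u$ is real, a kernel element has $\delta a=a_1+ia_2$ with $a_1$ even, $a_2$ odd, both decaying. In the variable $y=\Gamma T$,
\[
(-\partial_y^2+1-6\sech^2y)\,a_1=-\frac{\delta\gamma}{\gamma}\sech y,\qquad(-\partial_y^2+1-2\sech^2y)\,a_2=0,\qquad a_1(0)=0.
\]
The decaying homogeneous solutions are $\sech'y$ and $\sech y$, respectively, and parity excludes both. So $a_2=0$ and $a_1=(\delta\gamma/2\gamma)(y\sech y)'$. The condition $a_1(0)=0$ then gives $\delta\gamma=0$. The linearization is therefore invertible. The contraction principle gives a solution of Eq.~\eqref{eq:u}, continuous in the parameters, with $\|u-u_0\|_{\mathcal X}\to0$ and $\gamma\to g^2/4$.

It remains to prove $\mu\ge0$. Write $\mu=W\mathcal N$, where $W=\Delta^2/(A-A_*+\Delta^2\gamma)\le M$. Let $\mu^-$ be the negative part of $\mu$, and let $\mu_0$ be the density built from $u_0$. Then $\|\mu_0\|_\infty\le M/\Delta$ and $\|\mu-\mu_0\|_1\to0$. Since $u_0>0$ and $m\le M/(1+\xi^2)$, we also have $\int_{\mu<0}W\,d\omega=2\Delta\int_{u<0}m\,d\xi=o(\Delta)$. The negative part of $\mu^{*n}$ is at most $n|\mu|^{*(n-1)}*\mu^-$. In the term $n=3$, bound one factor $|\mu|$ by $\mu_0+|\mu-\mu_0|$. This gives
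\[
\|\mu^-\|_1\le M\Big[\|\mu_0\|_\infty\int_{\mu<0}W\,d\omega+\|\mu-\mu_0\|_1+\Delta^2\Big]\|\mu^-\|_1=o(1)\,\|\mu^-\|_1 .
\]
Thus $\mu^-=0$ and $\|\mu\|_1=1$, so the normalization in the terms $n\ge5$ is inactive. The remaining limits follow from $\|u-u_0\|_{\mathcal X}\to0$.
\end{proof}

\emph{Self-consistency.} Given a large $\lambda$ and $(p,r)$, choose $\Delta$ by $\lambda q(\Delta)=2k$, so that $\lambda\Delta\to2k$. Apply the lemma, compute $C_\phi$ from the resulting $\rho$, and define
\[
f_1=\omega_*-\Omega,\qquad f_2=A_*-\Delta^2\gamma-g^2\alpha^2,\qquad r'=\lambda C_\phi-2k\cos\omega_*t .
\]
If $f_1=f_2=0$ and $r'=r$, the trial kernel is the true kernel and Eq.~\eqref{eq:lem} is Eq.~\eqref{eq:split}.

By the lemma, $\|r'\|_*\to0$ uniformly. Also $|r'|\le4k$ and $|\dot r'|\le4k\omega_*+o(1)$, so $r'\in\mathcal R$ for large $\lambda$. At $r=0$ and $\Delta\to0$, local convexity of $A_0$ shows that $f_1$ has the sign of $-p_1$, while $f_2=g_0^2-g^2$ on $p_1=0$. With our choice of the $\eta_j$ and $\lambda$ large, it follows that $p_1f_1<0$ on the faces $|p_1|=\eta_1$ and $p_2f_2>0$ on the faces $|p_2|=\eta_2$.

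Let $\Pi_j$ be the projection onto $[-\eta_j,\eta_j]$. By Schauder's theorem, the continuous map
\[
(p_1,p_2,r)\mapsto\big(\Pi_1(p_1+f_1),\ \Pi_2(p_2-f_2),\ r'\big)
\]
has a fixed point in $\mathcal P\times\mathcal R$. The sign conditions exclude the faces, so $f_1=f_2=0$ there. This is a causal solution of Eq.~\eqref{eq:closure}, and $\rho\to0$ because $\mu$ has a density. As $\lambda\to\infty$, $r\to0$, and $(k,\Omega)$ tends to $P$, the only zero of the limiting $(f_1,f_2)$ in $\mathcal P$. This proves Eq.~\eqref{eq:profile}, with $\Omega_\lambda=\omega_*$.

\subsection*{D. The Lyapunov exponent}

By Price's theorem, $g^2C_{\phi'}=g^2\alpha^2+\Delta^2V$, where
\[
V=\sum_{n\ge3}nw_n\rho^{n-1}=2g^2\sech^2(\Gamma\Delta t)\cos^2\omega_*t+o(1)
\]
uniformly in $t$. Since $f_2=0$, we have $H_z=|\ell(z+i\hat p)|^2-A_*+\Delta^2(\gamma-V)$.

Put $z=\Delta^2\zeta$, with $\zeta\ge0$ bounded. The function $\ell'/\ell$ and its derivative are bounded on $\mathrm{Re}\,z\ge0$. Therefore the symbol
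\[
\Sigma(\xi)=\Delta^{-2}\big[|\ell(z+i\omega_*+i\Delta\xi)|^2-A_*\big],\qquad\xi>-L,
\]
is at least $c_1\xi^2-M$ and converges locally uniformly to $B\xi^2+2g^2\chi\zeta$.

The operator $H_z$ is real. Every real normalized $\psi$ can be written as $\sqrt{2\Delta}\,\mathrm{Re}[e^{i\omega_*t}\Psi(\Delta t)]$, where $\Psi=\Psi_1+i\Psi_2$ is normalized and $\hat\Psi$ is supported in $\xi>-L$. If $\Delta^{-2}(\psi,H_z\psi)$ is bounded above, then $\Psi$ is bounded in $H^1$. The oscillating terms in $\int V\psi^2$ are then $O(\Delta)$, by integration by parts. The averages of $\cos^4$ and $\cos^2\sin^2$ are $3/8$ and $1/8$, so
\[
\Delta^{-2}(\psi,H_z\psi)=\int\Sigma\,|\hat\Psi|^2d\xi+\frac{g^2}4-\frac{g^2}{4}\int\sech^2(\Gamma T)\,\big(6\Psi_1^2+2\Psi_2^2\big)\,dT+o(1).
\]
Here $B\Gamma^2\to g^2/4$. The operators $-\partial_y^2-6\sech^2y$ and $-\partial_y^2-2\sech^2y$ have ground-state energies $-4$ and $-1$. It follows that
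\begin{equation}
\Delta^{-2}E_0(\Delta^2\zeta)\to2g^2\chi\zeta-\tfrac34g^2,\label{eq:E0}
\end{equation}
uniformly for bounded $\zeta$. For the upper bound, test with band-limited approximations to $\sech^2\Gamma T$. For the lower bound, take a weak $H^1$ limit of near-minimizers. The limit has norm at most one, the potential term converges, and the nonnegative kinetic term is lower semicontinuous.

By the maximum principle for $1/\ell$, $\min_\omega|\ell(z+i\omega)|$ is nondecreasing in $z\ge0$. Since $V\le2g^2+o(1)$, this gives $E_0(z)>0$ for all $z\ge2\Delta^2/\chi$. The function $E_0$ is continuous. By Eq.~\eqref{eq:E0}, it therefore has a positive root, and every positive root equals $[3/(8\chi)+o(1)]\Delta^2$. With $\lambda\Delta\to2k$, this is Eq.~\eqref{eq:lyap}, and Theorem~\ref{th:sub} is proved.

\subsection*{E. Runaway of the finite network}

Use the inner product $(\bm a,\bm b)=\bm a\cdot\bm b/N$ and its norm. Put $\beta=\lambda/\tau$ and $\bm f(\bm x)=-\bm x+\bm J_0\phi(\bm x)$. Solving Eq.~\eqref{eq:J} gives the exact equation
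\begin{equation}
\dot{\bm x}(t)=\bm f(\bm x(t))+\beta\int_0^tG(t,s)\,\dot{\bm x}(s)\,ds,\qquad G(t,s)=e^{-(t-s)/\tau}\big(\phi(\bm x(t)),\phi(\bm x(s))\big).\label{eq:volt}
\end{equation}
Solutions exist for all times because $|G|\le1$. Let $\bm x_0=\bm x(0)$ and $\bm v=\bm f(\bm x_0)$, and decompose vectors as $\bm y=y^\parallel\bm v+\bm y^\perp$ with $\bm y^\perp\perp\bm v$.

Randomness enters in only two ways. First, $\|\bm J_0\|_{\rm op}\to2g$~\cite{Geman}. Second, given $\bm x_0$, the entries of $\bm J_0\phi(\bm x_0)$ are independent centered Gaussians with variance $g^2\|\phi(\bm x_0)\|^2$. By the law of large numbers, the empirical law of $(x_{0,i},v_i)$ converges to that of $(X_0,X_1-X_0)$, together with its second moments. In particular,
\[
\big(\phi(\bm x_0+\theta\bm v),\phi(\bm x_0+\theta'\bm v)\big)\to\mathcal C(\theta,\theta')=\avg{\phi(X_\theta)\phi(X_{\theta'})}
\]
in probability, uniformly on compact sets. We work on the event that these limits hold to a small fixed accuracy. This event does not involve $\lambda$, and its probability tends to one.

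\emph{Step 1: straight flight.} Fix $\Theta,\delta>0$, and write $\theta=(\bm x-\bm x_0)^\parallel$ and $\dot{\bm x}=\dot\theta\,(\bm v+\bm\xi)$ with $\bm\xi\perp\bm v$. We show that, for large $\beta$, $\theta$ increases to $\Theta$ by a time $t_1=O(\beta^{-1}\ln\beta)$, with $\|\bm\xi\|\le\delta/2$ throughout.

Take a small $\delta_1\le\delta/2$, and consider the maximal initial interval on which $\dot\theta>0$, $\theta<\Theta$, $\|\bm\xi\|<\delta_1$ and $t<\delta_1$. With $\theta$ as the integration variable, Eq.~\eqref{eq:volt} becomes
\[
\dot\theta=1+(\bm f-\bm v)^\parallel+\beta\int_0^\theta G\,d\theta',\qquad
\dot\theta\,\bm\xi=(\bm f-\bm v)^\perp+\beta\int_0^\theta G\,\bm\xi\,d\theta'.
\]
On this interval $\|\bm f-\bm v\|\le M\theta$. Also $G$ is as close to $\mathcal C(\theta,\theta')$ as we wish, if $\delta_1$ is small and $N$ is large. The function $I(\theta)/\theta$ is continuous and positive on $[0,\Theta]$, with value $q_\sigma$ at zero. Hence $\dot\theta\ge1+c_1\beta\theta$ for large $\beta$, and $t\le\ln(1+c_1\beta\Theta)/(c_1\beta)$.

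For $\theta$ below a small fixed $\theta_1$, we have $0.9\,q_\sigma\le G\le1.1\,q_\sigma$, and so $\dot\theta\ge1+0.88\,q_\sigma\beta\theta$. This gives
\[
\|\bm\xi(\theta)\|\le M\sqrt{\theta/\beta}+\frac{5}{4\theta}\int_0^\theta\|\bm\xi\|\,d\theta'.
\]
The quantity $Q=\sup_{\theta\le\theta_1}\|\bm\xi\|/\sqrt\theta$ is finite, since $\bm\xi=O(\theta)$ near zero. The inequality gives $Q\le M\beta^{-1/2}+5Q/6$, so $Q=O(\beta^{-1/2})$. For $\theta\ge\theta_1$, we have $\|\bm\xi\|\le M/\beta+(c_1\theta_1)^{-1}\int_0^\theta\|\bm\xi\|\,d\theta'$, and Gr\"onwall's lemma gives $\|\bm\xi\|=O(\beta^{-1/2})$ there too. For large $\beta$, the interval can therefore end only at $\theta=\Theta$.

\emph{Step 2: an invariant cone.} Let $\mathcal K=\{\bm y:\|\bm y^\perp\|\le\delta y^\parallel,\ y^\parallel\ge\Theta_0\}$. For small $\delta$ and $\bm y\in\mathcal K$, all but a small fraction of the neurons have $|v_i|>2\sqrt\delta$ and, by Markov's inequality, $|y_i^\perp|\le\sqrt\delta\,y^\parallel$. For these neurons, $y_i\sgn v_i\ge\sqrt\delta\,\Theta_0$. We can thus fix $\delta$ and then $\Theta_0$ so that $\|\phi(\bm y)-\sgn\bm v\|\le1/4$ on $\mathcal K$. Consequently,
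\begin{equation}
\big(\phi(\bm y),\phi(\bm y')\big)\ge\tfrac12\qquad\text{for all }\bm y,\bm y'\in\mathcal K.\label{eq:cone}
\end{equation}
During Step 1, $\bm x\in\mathcal K$ from the time $t_0$ at which $\theta$ reaches a constant that is independent of $\Theta$.

For each unit vector $\bm n\perp\bm v$, put $Y=\delta x^\parallel-(\bm n,\bm x)$. On $[0,t_1]$ we have $\delta\dot\theta/2\le\dot Y\le3\delta\dot\theta/2$. We can therefore fix $\Theta$ so large that $Y(t_1)\ge20\max\{1,|Y(0)|,|Y(t_0)|\}$ for every $\bm n$. We take $\lambda$ so large that $e^{-t_1/\tau}\ge0.9$.

Suppose that $\dot Y\ge Y$ on $[t_1,t)$ for every $\bm n$; this is vacuous at $t=t_1$. Then every $Y$ is positive and increasing there. Adding the inequalities for $\pm\bm n$ shows that $x^\parallel$ increases, so $\bm x$ stays in $\mathcal K$. Define
\[
U(t)=e^{-(t-t_1)/\tau}Y(t_1)+\int_{t_1}^te^{-(t-s)/\tau}\dot Y(s)\,ds .
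\]
Use Eq.~\eqref{eq:cone} for $s\ge t_0$, and $|G|\le e^{-(t-s)/\tau}$ for $s<t_0$. This gives
\[
\int_0^tG\dot Y\,ds\ge e^{-(t-t_1)/\tau}\Big\{0.45\,[Y(t_1)-Y(t_0)]-[Y(t_0)-Y(0)]\Big\}+\frac12\int_{t_1}^te^{-(t-s)/\tau}\dot Y\,ds\ge\frac U4 .
\]
The difference $\tilde U=U-\tau Y/(1+\tau)$ is positive at $t_1$ and obeys $\dot{\tilde U}=-\tilde U/\tau+(\dot Y-Y)/(1+\tau)$. Hence $U\ge\tau Y/(1+\tau)$. Since $\|\bm J_0\phi\|\le M$ and $Y\ge1$, Eq.~\eqref{eq:volt} now yields, for large $\lambda$,
\[
\dot Y(t)\ge-Y-M+\frac{\lambda Y}{4(1+\tau)}\ge\frac{\lambda Y}{5(1+\tau)}\ge2Y .
\]
This improves the supposition uniformly in $\bm n$, so by continuity it holds for all $t\ge t_1$. As $Y\le M\|\bm x\|$, the growth rate in Theorem~\ref{th:run} follows.

\emph{Step 3: the hypothesis for small $\sigma$.} As $\sigma\to0$, $\mathcal C(\theta,\theta')/\sigma^2\to(1-\theta)(1-\theta')+g^2\theta\theta'$ uniformly on compact sets. This proves Eq.~\eqref{eq:quad}. For $g^2>1/8$, it gives $I>0$ on any fixed interval $(0,\Theta_2]$ once $\sigma$ is small.

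To treat $\theta>\Theta_2$, let $n_\theta=\avg{\phi(X_\theta)^2}^{1/2}$, and let $\varrho$ be the correlation coefficient of $X_\theta$ and $X_{\theta'}$. By Eq.~\eqref{eq:gauss}, the first Hermite component carries at least a fraction $2/\pi$ of each variance. Applying the Cauchy--Schwarz inequality to the other components gives, for $\varrho\ge0$,
\[
\mathcal C\ge n_\theta n_{\theta'}\Big[\frac2\pi\varrho-\Big(1-\frac2\pi\Big)\varrho^3\Big]\ge\frac14\varrho\,n_\theta n_{\theta'} .
\]
From the definition of $X_\theta$, $\varrho\ge0$ when $\theta,\theta'\ge1$, and $\varrho\ge1/4$ when $\theta,\theta'\ge2$. For $\theta'\le1$, we have $\mathcal C\ge-n_\theta\,\sigma(1+g)$. Therefore, for $\theta\ge\Theta_2$,
\[
I(\theta)\ge n_\theta\Big[\frac1{16}\int_2^{\Theta_2}n_{\theta'}\,d\theta'-\sigma(1+g)\Big].
\]
On $[2,\Theta_2]$, $n_{\theta'}/\sigma\to[(1-\theta')^2+g^2\theta'^2]^{1/2}\ge1$ uniformly. With $\Theta_2=2+32(1+g)$, the bracket is positive for small $\sigma$. This completes the proof of Theorem~\ref{th:run}.

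\twocolumngrid
\end{document}
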